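\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Law}{Law}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\I}{\mathcal I}
\newcommand{\NN}{\mathcal N}
\newcommand{\F}{\mathcal F}
\newcommand{\V}{\mathcal V}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Wk}{\mathcal W}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\dt}{\partial_t}
\newcommand{\eps}{\varepsilon}
\newcommand{\les}{\lesssim}
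\newcommand{\loc}{\mathrm{loc}}
\newcommand{\rhoo}{\vec\rho}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\wick}[1]{{:}\,#1\,{:}}

\begin{document}

\title[Hyperbolic $P(\Phi)_2$-model via reflection positivity]
{Hyperbolic $P(\Phi)_2$-model on the plane\\ via reflection positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Oh, Tolomeo, Wang, and Zheng on invariant Gibbs dynamics for the hyperbolic $\Phi^{k+1}_2$-model on the plane, for every odd $k\ge3$.
(i)~By repeated reflections, we bound the Gibbs expectation of any local observable on a large torus by a Gaussian $L^p$-norm of the same observable, uniformly in the period. This gives a limiting Gibbs measure on the plane.
(ii)~The same bound and one application of Gronwall's inequality then show that the periodic solutions form a Cauchy sequence in probability. The limit is the unique global solution on the plane, and it preserves the Gibbs measure.
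The argument uses no parabolic equation, no optimal transport, and no iteration of a local theory.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Hyperbolic $\Phi^{k+1}_2$-model}

Fix an odd integer $k\ge3$, and let $\xi$ be a space-time white noise on $\R^2\times\R_+$. This paper concerns the renormalized stochastic damped wave equation
\begin{equation}\label{SNLW}
\dt^2u+\dt u+(1-\Delta)u+\wick{u^k}=\sqrt2\,\xi .
\end{equation}
It is the Langevin equation for the formal Gibbs measure
\[
Z^{-1}\exp\Big(-\int \tfrac12u^2+\tfrac12|\nabla u|^2+\tfrac1{k+1}\wick{u^{k+1}}+\tfrac12(\dt u)^2\,dx\Big)\,du\,d(\dt u).
\]

On a torus, Gubinelli, Koch, Oh, and Tolomeo \cite{GKOT} constructed invariant Gibbs dynamics for \eqref{SNLW} by Bourgain's argument \cite{Bo94}; see also \cite{ORT}. On the plane, Tolomeo \cite{To} treated the cubic equation pathwise, and Oh, Tolomeo, Wang, and Zheng \cite{OTWZ} constructed invariant Gibbs dynamics for all odd $k$. The proof in \cite{OTWZ} controls the periodic Gibbs measures through the stochastic heat equation. It establishes coming down from infinity in weighted spaces of positive regularity, proves tightness of the laws of the Wick powers, identifies their limit by kernel estimates for the wave and heat flows, and concludes by a local theory and a transport argument. For the deterministic cubic wave equation, Barashkov and Laarne \cite{BL} gave a proof without optimal transport. It also rests on the stochastic heat equation, together with an iteration of the local theory.

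Our purpose is to prove the main theorem of \cite{OTWZ} from a single inequality, \eqref{key} below, in which time does not appear.

\subsection{The periodic problem}

For $L\ge1$, we regard distributions on $\T_L^2=(\R/L\Z)^2$ as periodic distributions on $\R^2$. Let $\mu_L$ be the centered Gaussian measure on $\T^2_L$ with covariance $(1-\Delta)^{-1}$. Let $\mu_{0,L}$ and $\mu_{0,\infty}$ be the laws of white noise on $\T_L^2$ and on $\R^2$.

Fix a smooth radial function $\eta\ge0$ with integral $1$ and compact support in the open unit ball, and put $\eta_N=N^2\eta(N\,\cdot)$. With $\Lambda_L=\frac{2\pi}L\Z^2$, the variance of $\eta_N*\phi(x)$ under $\mu_L$ and its limit as $L\to\infty$ are
\begin{equation}\label{sigma}
\sigma_{N,L}=\frac1{L^2}\sum_{\lambda\in\Lambda_L}\frac{\widehat\eta(\lambda/N)^2}{\jb\lambda^2},
\qquad
\sigma_{N,\infty}=\frac1{(2\pi)^2}\int_{\R^2}\frac{\widehat\eta(\lambda/N)^2}{\jb\lambda^2}\,d\lambda .
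\end{equation}
Define the Hermite polynomials by $e^{tx-\sigma t^2/2}=\sum_\ell \frac{t^\ell}{\ell!}H_\ell(x;\sigma)$. For a distribution $\phi$ and $1\le L\le\infty$, set
\[
\Wk^\ell_{N,L}(\phi)=H_\ell(\eta_N*\phi;\sigma_{N,L}).
\]
The Wick power $\wick{\phi^\ell}$ is the limit of $\Wk^\ell_{N,L}(\phi)$ as $N\to\infty$, with $L=\infty$ on the plane. A sharp frequency cutoff gives the same Wick powers on $\T^2_L$; see Remark~\ref{rem:cutoff}. For a bounded open set $U\subset\R^2$ and finite $L$, put
\begin{equation}\label{VU}
V_U=\lim_{N\to\infty}\frac1{k+1}\int_U\Wk^{k+1}_{N,L}(\phi)\,dx\quad\text{in }L^2(\mu_L).
\end{equation}
The periodic $\Phi^{k+1}_2$-measure and the periodic Gibbs measure are
\[
d\rho_L=Z_L^{-1}\exp\big(-V_{(0,L)^2}\big)\,d\mu_L,\qquad \rhoo_L=\rho_L\otimes\mu_{0,L}.
\]

We now recall the meaning of \eqref{SNLW}. Let
\[
\D(t)=e^{-t/2}\,\frac{\sin\big(t\sqrt{3/4-\Delta}\big)}{\sqrt{3/4-\Delta}},\qquad
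\cS(t)=\dt\D(t)+\D(t),\qquad
\I F(t)=\int_0^t\D(t-t')F(t')\,dt'.
\]
The solution of the linear equation with data $(u_0,u_1)$ is
\begin{equation}\label{Phi}
\Phi(t)=\cS(t)u_0+\Psi(t),\qquad \Psi(t)=\D(t)u_1+\sqrt2\int_0^t\D(t-t')\,\xi(dt').
\end{equation}
For $\Xi=(\Xi_1,\dots,\Xi_k)$ and $\Xi_0=1$, write
\[
\NN(\Xi,v)=\sum_{\ell=0}^k\binom k\ell\,\Xi_\ell\,v^{k-\ell}.
\]
As in \cite{DD,GKOT,OTWZ}, $u=\Phi+v$ is called a solution of \eqref{SNLW} if
\begin{equation}\label{veq}
v=-\I\NN(\Xi,v)
\end{equation}
for the \emph{enhanced data set} $\Xi=(\Phi,\wick{\Phi^2},\dots,\wick{\Phi^k})$. Throughout, $\vec u=(u,\dt u)$ and $\vec H^s=H^s\times H^{s-1}$, and initial data are independent of the forcing.

The periodic solutions in the main theorem are those of the following result; see \cite[Theorem~1.7 and Section~4]{GKOT}, and \cite{ORT} for the details of the globalization. It is written in \cite{GKOT} for $L=1$, and the proof is the same for any fixed period. No uniformity in $L$ is asserted.

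\begin{theorem}[\cite{GKOT}]\label{thm:torus}
Fix $L\ge1$, and consider \eqref{SNLW} on $\T^2_L$ with data of law $\rhoo_L$. For every sufficiently small $\eps>0$, almost surely, $\vec\Phi\in C(\R_+;\vec H^{-\eps}(\T_L^2))$ and \eqref{veq} has a solution with $\vec v\in C(\R_+;\vec H^{1-\eps}(\T^2_L))$. Moreover, $u=\Phi+v$ satisfies $\Law(\vec u(t))=\rhoo_L$ for all $t\ge0$.
\end{theorem}

We also use the elementary fact, noted in \cite[Subsection~1.3]{GKOT}, that the linear equation preserves the Gaussian measure:
\begin{equation}\label{stat}
\Law(u_0,u_1)=\mu_L\otimes\mu_{0,L}\quad\Longrightarrow\quad\Law(\Phi(t))=\mu_L\ \text{ for all }t\ge0.
\end{equation}

\subsection{Main result}

Let $B_R$ be the open ball of radius $R$ about the origin. Fix $0<\delta<1$ and a smooth dyadic partition of unity $\{\chi_m\}_{m\ge0}$ on $\R^2$, with $0\le\chi_m\le1$ and $\chi_m$ supported in $B_{2^{m+1}}$. The weighted Sobolev spaces of \cite{OTWZ} are defined by
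\[
\|f\|_{W^{s,p}_\mu}^p=\sum_{m\ge0}e^{-\mu\jb{2^m}^\delta}\|\chi_mf\|_{W^{s,p}}^p,\qquad
\vec W^{s,p}_\mu=W^{s,p}_\mu\times W^{s-1,p}_\mu .
\]

\begin{theorem}\label{thm:main}
There is an increasing sequence $\{L_j\}_{j\in\N}$ of integers with the following properties.

\smallskip\noindent
\textup{(i)} There is a probability measure $\rho_\infty$ such that $\rhoo_{L_j}$ converges weakly to $\rhoo_\infty=\rho_\infty\otimes\mu_{0,\infty}$ on $\vec W^{s,p}_\mu(\R^2)$, for all $s<0$, $1\le p<\infty$, and $\mu>0$.

\smallskip\noindent
\textup{(ii)} For data of law $\rhoo_\infty$, equation \eqref{SNLW} on $\R^2$ almost surely has a global solution $u$. It satisfies $\vec u\in C(\R_+;\vec H^{-\eps}_\loc(\R^2))$ for every $\eps>0$. For each $0<\eps\le\frac1{4k}$, it is the unique solution with $\vec u\in\vec\Phi+C(\R_+;\vec H_\loc^{1-\eps}(\R^2))$. Moreover,
\[
\Law(\vec u(t))=\rhoo_\infty\quad\text{for all }t\ge0 .
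\]
Finally, $u$ and the $L_j$-periodic solutions $u_j$ of Theorem~\ref{thm:torus} can be realized on one probability space so that, for all $\eps,R>0$,
\begin{itemize}
\item $\vec u_j(0)\to\vec u(0)$ almost surely in $\vec H^{-\eps}_\loc(\R^2)$,
\item $\vec u_j\to\vec u$ in probability in $C([0,R];\vec H^{-\eps}(B_R))$, and hence in the cone space $L^\infty([0,R];\vec H^{-\eps}(B_{R-t}))$.
\end{itemize}
\end{theorem}

This is \cite[Theorem~1.1]{OTWZ}, together with the uniqueness statement that follows it there. The process $u$ is non-trivial, since $\dt u(t)$ is a white noise. The proof shows that $\{L_j\}$ can be extracted from any sequence of periods tending to infinity. It has three steps.

\smallskip\noindent
$\bullet$ \textbf{Step 1:} A local bound on the Gibbs measures. If $F\ge0$ depends only on the field in $B_R$, then
\begin{equation}\label{key}
\E_{\rho_L}[F]\le C_R\|F\|_{L^{54}(\mu_L)},
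\end{equation}
uniformly in $L\ge2R$. To see this, we reflect $F$ until there is one copy in each of $n^2$ squares tiling the torus. The expectation of the product is at most exponential in the volume, and taking the $n^2$-th root removes the volume. Part~(i) follows.

\smallskip\noindent
$\bullet$ \textbf{Step 2:} Convergence of the enhanced data sets. By finite speed of propagation, the Wick powers of $\Phi$ are local observables of the data. Thus \eqref{key} reduces their convergence to a Gaussian estimate at a fixed time.

\smallskip\noindent
$\bullet$ \textbf{Step 3:} Convergence of the solutions. Invariance on the torus and \eqref{key} bound all the remainders $v_j$ in probability. Since both $v_j$ and $v_{j'}$ are already bounded, Gronwall's inequality controls their difference on any time interval. Hence $\{v_j\}$ is Cauchy, and its limit is the solution.

\begin{remark}
Step 1 is classical constructive field theory. Multiple reflections, or chessboard estimates, go back to \cite{GJS,FS,FILS}. Lemma~\ref{lem:holder} is a form of the checkerboard estimate of Guerra, Rosen, and Simon \cite{GRS}. It is also a case of the Gaussian H\"older inequality of \cite{CDP}, and we prove it by Neveu's martingale method \cite{Nev}. Local absolute continuity of $P(\phi)_2$-measures was studied in \cite{New,FS}. Delgadino and Smith \cite{DS} recently combined the chessboard and checkerboard estimates on large tori to bound the entropy density of the $O(N)$-model. We include complete proofs, since they are short.

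From \cite{OTWZ} we borrow two ideas: coupling the noises by periodization, and bounding $v_j$ by Duhamel's formula and invariance. We use no result of \cite{OTWZ} or \cite{BL}. Our contribution is the observation that \eqref{key} can replace all of the parabolic analysis in these works, and that a Cauchy argument then completes the proof.
\end{remark}

\section{Preliminaries}

\subsection{Notation}

We write $\jb x=(1+|x|^2)^{1/2}$, $\widehat f(\lambda)=\int fe^{-i\lambda\cdot x}dx$, and $\|f\|_{W^{s,p}}=\|\jb\nabla^sf\|_{L^p(\R^2)}$. The norm of $W^{s,p}(B_R)$ is the infimum of the norms of all extensions to $\R^2$, and these norms define the topology of $W^{s,p}_\loc$. Constants may depend on $k$, on exponents, and on $R$, but never on $L$, $j$, or the regularization.

For $0<\alpha<2$, the kernel $J_\alpha$ of $\jb\nabla^{-\alpha}$ satisfies $0\le J_\alpha(x)\les|x|^{\alpha-2}e^{-|x|/2}$. Therefore,
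\begin{equation}\label{bessel}
x\mapsto\|J_\alpha(x-\cdot)\|_{L^a(B_R)}\ \text{ is bounded and decays exponentially if }(2-\alpha)a<2.
\end{equation}

\subsection{Deterministic estimates}

The kernels of $\D(t)$ and $\cS(t)$ are supported in $\{|x|\le t\}$. The maps $(\D(t),\dt\D(t)):H^{s-1}\to\vec H^s$ and $(\cS(t),\dt\cS(t)):H^s\to\vec H^s$ are strongly continuous and uniformly bounded in $t\ge0$. Applying them to extensions, we obtain, uniformly in $r>0$,
\begin{align}
\|(\cS(t)f,\dt\cS(t)f)\|_{\vec H^s(B_r)}&\les\|f\|_{H^s(B_{r+t})},\label{lin1}\\
\|(\I F(t),\dt\I F(t))\|_{\vec H^s(B_r)}&\les\int_0^t\|F(t')\|_{H^{s-1}(B_{r+t-t'})}\,dt'.\label{lin2}
\end{align}

\begin{lemma}\label{lem:prod}
Let $0<\eps\le\frac1{4k}$ and $0<r\le R$. Write $\|v\|=\|v\|_{H^{1-\eps}(B_r)}$ and $\|\Xi\|=\sum_{\ell=1}^k\|\Xi_\ell\|_{W^{-\eps,4}(B_r)}$. Then, uniformly in $r$,
\[
\|\NN(\Xi,v)-\NN(\Xi',v')\|_{H^{-\eps}(B_r)}\les(1+\|v\|+\|v'\|)^k\Big((1+\|\Xi\|)\|v-v'\|+\|\Xi-\Xi'\|\Big).
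\]
\end{lemma}

\begin{proof}
The fractional Leibniz rule \cite{CW} gives $\|fg\|_{W^{\eps,b}}\les\|f\|_{W^{\eps,p}}\|g\|_{W^{\eps,q}}$ for $1<b,p,q<\infty$ with $\frac1b=\frac1p+\frac1q$. Since $\eps\le\frac1{4k}$, we have $H^{1-\eps}\subset W^{\eps,4k}$. Hence
\[
\|gv_1\cdots v_k\|_{W^{\eps,4/3}}\les\|g\|_{H^\eps}\prod_{i=1}^k\|v_i\|_{H^{1-\eps}},
\]
and by duality
\[
\|fv_1\cdots v_k\|_{H^{-\eps}}\les\|f\|_{W^{-\eps,4}}\prod_{i=1}^k\|v_i\|_{H^{1-\eps}}.
\]
By taking extensions, the last bound also holds on $B_r$. The constant function $1$ has bounded norms on $B_r$ for $r\le R$, so it may serve as any of the factors. Expanding the difference into a telescoping sum gives the claim.
\end{proof}

\subsection{Gaussian estimates}

We use three standard facts; see \cite[Chapter~I]{Si}. First,
\begin{equation}\label{herm}
H_k(x+y;\sigma)=\sum_{\ell=0}^k\binom k\ell H_\ell(x;\sigma)y^{k-\ell}.
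\end{equation}
Second, centered jointly Gaussian variables $X,Y$ with variances $\sigma,\sigma'$ satisfy
$\E[H_\ell(X;\sigma)H_\ell(Y;\sigma')]=\ell!\,\E[XY]^\ell$.
Third, a Gaussian polynomial $X$ of degree $\ell$ satisfies the hypercontractive bound $\|X\|_{L^q}\le q^{\ell/2}\|X\|_{L^2}$ for $q\ge2$.

\begin{lemma}\label{lem:wick}
Let $\ell\in\N$ and $R\ge1$. For $L\ge1$ and integers $0\le N\le M$, put $X=\Wk^\ell_{M,L}(\phi)-\Wk^\ell_{N,L}(\phi)$, with the convention $\Wk^\ell_{0,L}=0$.

\smallskip\noindent
\textup{(i)} Given $1<a\le\frac43$, there are $C,\theta>0$ such that, for all $q\ge2$ and all $g$ vanishing outside $B_R$,
\[
\|\jb{X,g}\|_{L^q(\mu_L)}\le Cq^{\ell/2}\jb N^{-\theta}\|g\|_{L^a}.
\]
\textup{(ii)} Given $0<\eps<1$ and $1\le p,q<\infty$, there are $C,\theta>0$ such that, for all $\psi\in C_c^\infty(B_R)$ with $|\psi|\le1$,
\[
\big\|\|\psi X\|_{W^{-\eps,p}}\big\|_{L^q(\mu_L)}\le C\jb N^{-\theta}.
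\]
\end{lemma}

\begin{proof}
(i) Let $G=L^{-2}\sum_{\lambda\in\Lambda_L}\jb\lambda^{-2}e^{i\lambda\cdot x}$ be the covariance kernel of $\mu_L$, and let $G_{N,M}=\eta_N*\eta_M*G$. For $1\le N\le M$ and $2\le b<\infty$, we have
\begin{equation}\label{mult}
|1-\widehat\eta(\lambda/N)\widehat\eta(\lambda/M)|\les\min(1,|\lambda|/N)\le(|\lambda|/N)^{1/b}.
\end{equation}
Since $(2-\frac1b)b'>2$, the sum $L^{-2}\sum_\lambda\jb\lambda^{-(2-1/b)b'}$ is bounded uniformly in $L\ge1$. The Hausdorff--Young inequality thus gives
\[
\|G\|_{L^b(\T_L^2)}\les1,\qquad\|G-G_{N,M}\|_{L^b(\T_L^2)}\les N^{-1/b}.
\]
Now $\E[X(x)X(y)]=K(x-y)$, where $K=\ell!\,(G_{N,N}^\ell-2G_{N,M}^\ell+G_{M,M}^\ell)$, or $K=\ell!\,G_{M,M}^\ell$ if $N=0<M$. Take $r=a'/2\ge2$ and $b=r\ell$. H\"older's inequality and periodicity yield $\|K\|_{L^r(B_{2R})}\les\jb N^{-1/b}$. By Young's inequality,
\[
\E|\jb{X,g}|^2\le\|K\|_{L^r(B_{2R})}\|g\|_{L^a}^2 ,
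\]
and hypercontractivity gives (i).

(ii) We may assume $q\ge\max(p,2)$. Choose $1<a\le\frac43$ with $(2-\eps)a<2$. Apply (i) to $\jb\nabla^{-\eps}(\psi X)(x)=\jb{X,\psi J_\eps(x-\cdot)}$, take the $L^p$-norm in $x$, and use Minkowski's inequality and \eqref{bessel}.
\end{proof}

\begin{remark}\label{rem:cutoff}
Lemma~\ref{lem:wick} shows that the limits $\wick{\phi^\ell}$ and $V_U$ exist under $\mu_L$. The bound \eqref{mult} remains true if one or both factors are replaced by a sharp frequency cutoff. The same proof therefore shows that both regularizations have the same limit. By \eqref{stat} and $\rho_L\ll\mu_L$, it follows that for each fixed $L$ the functions $\Wk^\ell_{N,L}(\Phi)$ converge in probability in $L^1_\loc(\R_+;W^{-\eps,4}_\loc)$ to the Wick powers used in Theorem~\ref{thm:torus}.
\end{remark}

The next lemma is Nelson's estimate \cite{Nel}, with his proof.

\begin{lemma}\label{lem:nelson}
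For $R\ge1$ and $q<\infty$, the norm $\|e^{-V_U}\|_{L^q(\mu_L)}$ is bounded uniformly in $L\ge1$ and open $U\subset B_R$.
\end{lemma}

\begin{proof}
Let $\kappa=\frac{k+1}2$, and let $V_{U,N}$ be the $N$-th approximation in \eqref{VU}. As $k+1$ is even, $H_{k+1}(x;\sigma)\ge-C\sigma^\kappa$. Also $\sigma_{N,L}\les\log N$ for $N\ge2$. Hence $V_{U,N}\ge-A(\log N)^\kappa$ for some $A=A(R)$. By Lemma~\ref{lem:wick}\,(i), $\|V_U-V_{U,N}\|_{L^r(\mu_L)}\le Cr^\kappa N^{-\theta}$ for all $r\ge2$. For large $N$, Chebyshev's inequality with $r=(N^\theta/(eC))^{1/\kappa}$ gives
\[
\mu_L\big(V_U<-A(\log N)^\kappa-1\big)\le\exp(-cN^{\theta/\kappa}).
\]
The claim follows because $\sum_N\exp\big(qA(\log(N+1))^\kappa-cN^{\theta/\kappa}\big)<\infty$.
\end{proof}

\section{A uniform local bound on the Gibbs measures}

For an open set $U\subset\R^2$, let $\F_U$ be the $\sigma$-algebra generated by the variables $\jb{\phi,f}$, $f\in C_c^\infty(U)$, and the $\mu_L$-null sets. In this section we prove the following bound and deduce Theorem~\ref{thm:main}\,(i).

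\begin{proposition}\label{prop:key}
For every $R\ge1$ there is $C_R<\infty$ such that
\[
\E_{\rho_L}[F]\le C_R\|F\|_{L^{54}(\mu_L)}
\]
for all $L\ge2R$ and all $\F_{B_R}$-measurable $F\ge0$.
\end{proposition}

We first record two properties of $V_U$. It is $\F_U$-measurable. Indeed, this is clear for $V_{U'}$ with $\overline{U'}\subset U$, and $V_{U'}\to V_U$ in $L^2(\mu_L)$ as $U'\uparrow U$ by Lemma~\ref{lem:wick}\,(i). It is also additive over disjoint sets, and it is unchanged if $U$ is altered by a set of measure zero.

Let $T$ be a composition of translations, reflections in lines parallel to the axes, and the exchange of coordinates. We write $TF(\phi)=F(\phi\circ T)$. If $F$ is $\F_U$-measurable, then $TF$ is $\F_{T(U)}$-measurable. Since $\eta$ is radial, $TV_U=V_{T(U)}$. Both $\mu_L$ and $\rho_L$ are invariant under $T$.

\subsection{Reflection positivity}

\begin{lemma}\label{lem:RP}
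Let $U$ be an open rectangle with sides of lengths $L/2$ and $L$ parallel to the axes, and let $\Theta$ be the reflection in one of its longer sides. Then every $\F_U$-measurable $F\ge0$ satisfies
\[
\E_{\rho_L}[F]^2\le\E_{\rho_L}[F\cdot\Theta F].
\]
\end{lemma}

\begin{proof}
By symmetry, we may take $U=(0,L/2)\times(0,L)$ and $\Theta(x_1,x_2)=(-x_1,x_2)$. Expanding in a Fourier series in $x_2$ only, we find that the covariance kernel is
\[
G(x)=\frac1L\sum_{\lambda\in\frac{2\pi}L\Z}\frac{e^{-\jb\lambda x_1}+e^{-\jb\lambda(L-x_1)}}{2\jb\lambda(1-e^{-\jb\lambda L})}\,e^{i\lambda x_2},\qquad0<x_1<L .
\]
On real functions in $C_c^\infty(U)$, consider the symmetric form
\[
\Gamma(f,g)=\E_{\mu_L}\big[\jb{\phi,f}\,\Theta\jb{\phi,g}\big]=\iint G(x_1+y_1,x_2-y_2)f(x)g(y)\,dx\,dy.
\]
By the formula for $G$, $\Gamma(f,f)$ is a combination of the numbers $|\int f(x)e^{\pm\jb\lambda x_1+i\lambda x_2}dx|^2$ with positive coefficients. So $\Gamma$ is positive semidefinite, and by Schur's product theorem so is each matrix $(e^{\Gamma(f_i,f_{i'})})_{i,i'}$. For a finite real combination $P=\sum_ic_ie^{\jb{\phi,f_i}}/\E_{\mu_L}[e^{\jb{\phi,f_i}}]$, it follows that
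\[
\E_{\mu_L}[P\cdot\Theta P]=\sum_{i,i'}c_ic_{i'}e^{\Gamma(f_i,f_{i'})}\ge0 .
\]
Such combinations are dense in $L^2(\F_U,\mu_L)$, so $\E_{\mu_L}[P\cdot\Theta P]\ge0$ for every real $P$ in this space.

Now let $F$ be bounded, and take $P=(F-\E_{\rho_L}[F])e^{-V_U}$, which is square integrable by Lemma~\ref{lem:nelson}. By periodicity, $V_U+\Theta V_U=V_{(0,L)^2}$. Therefore,
\[
0\le Z_L^{-1}\E_{\mu_L}[P\cdot\Theta P]=\E_{\rho_L}[F\cdot\Theta F]-\E_{\rho_L}[F]^2 .
\]
Monotone convergence removes the boundedness assumption.
\end{proof}

\subsection{A H\"older inequality for the free field}

The point of the next lemma is that the exponent does not grow with the number of factors.

\begin{lemma}\label{lem:holder}
Let $L=na$ with $n\in\N$ and $a\ge1$, and let $\QQ$ be the family of $n^2$ open squares of side $a$ that tile $(0,L)^2$. If $F_Q\ge0$ is $\F_Q$-measurable for each $Q\in\QQ$, then
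\[
\E_{\mu_L}\Big[\prod_{Q\in\QQ}F_Q\Big]\le\prod_{Q\in\QQ}\|F_Q\|_{L^{27}(\mu_L)} .
\]
\end{lemma}

\begin{proof}
In this proof, all norms and distances are taken on $\T^2_L$, and $p=27$. Let $\beta_Q=(1-\dist(\cdot,Q))_+$. At each point, at most nine of these functions are nonzero. Since $\beta_Q\le1$ and $|\nabla\beta_Q|\le1$,
\[
\sum_Q\|\beta_Qg\|_{H^1}^2\le3\sum_Q\int_{\{\beta_Q>0\}}\big(g^2+|\nabla g|^2\big)\,dx\le p\|g\|_{H^1}^2 .
\]
For $f_Q\in C_c^\infty(Q)$, we have $\jb{\sum_Qf_Q,g}=\sum_Q\jb{f_Q,\beta_Qg}$. By Cauchy--Schwarz and duality,
\begin{equation}\label{orth}
\Big\|\sum_Qf_Q\Big\|_{H^{-1}}^2\le p\sum_Q\|f_Q\|_{H^{-1}}^2 .
\end{equation}

By truncation and martingale convergence, we may assume that each $F_Q$ is bounded above and away from zero, and depends only on the variables $\jb{\phi,f}$ with $f$ in a finite-dimensional space $E_Q\subset C_c^\infty(Q)$. Give $E=\sum_QE_Q$ the inner product of $H^{-1}$, and let $B$ be a standard Brownian motion in $E$. The families $\{\jb{\phi,f}\}_{f\in E}$ and $\{(B(1),f)_E\}_{f\in E}$ have the same law. We may thus regard $F_Q$ as a function of the orthogonal projection of $B(1)$ onto $E_Q$.

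Let $M_Q(t)=\E[F_Q^p\mid B(s),\,s\le t]$. This is a positive martingale of the projected Brownian motion, so $dM_Q=M_Q\,(h_Q,dB)_E$ for a process $h_Q$ with values in $E_Q$. By It\^o's formula, $\Pi=\prod_QM_Q^{1/p}$ satisfies
\[
\frac{d\Pi}{\Pi}=\frac1p\Big(\sum_Qh_Q,dB\Big)_E+\frac1{2p^2}\Big(\Big\|\sum_Qh_Q\Big\|_E^2-p\sum_Q\|h_Q\|_E^2\Big)dt .
\]
The drift is nonpositive by \eqref{orth}, and $\Pi$ is bounded. Hence $\E[\Pi(1)]\le\Pi(0)$, which is the claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Choose a power of two $n$ such that $a=L/n$ lies in $[2R,4R)$. After a translation, $F$ is $\F_{Q_0}$-measurable, where $Q_0=(0,a)^2$.

We apply Lemma~\ref{lem:RP} with the reflections in the lines $x_1=a,2a,4a,\dots,L/2$, and then in the lines $x_2=a,2a,4a,\dots,L/2$. At each step, the current function is measurable with respect to a rectangle that has one side on the line and width at most $L/2$. So the lemma applies, and the rectangle doubles. After these $2\log_2n$ steps, we arrive at
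\[
\E_{\rho_L}[F]^{n^2}\le\E_{\rho_L}\Big[\prod_{Q\in\QQ}T_QF\Big],
\]
where $T_Q$ is a composition of reflections taking $Q_0$ to $Q$. Jensen's inequality gives $Z_L\ge1$, since $V_{(0,L)^2}$ has mean zero under $\mu_L$. Moreover, $V_{(0,L)^2}=\sum_QT_QV_{Q_0}$. By Lemma~\ref{lem:holder},
\[
\E_{\rho_L}[F]^{n^2}\le\E_{\mu_L}\Big[\prod_{Q\in\QQ}T_Q\big(Fe^{-V_{Q_0}}\big)\Big]\le\big\|Fe^{-V_{Q_0}}\big\|_{L^{27}(\mu_L)}^{n^2}.
\]
Hence $\E_{\rho_L}[F]\le\|e^{-V_{Q_0}}\|_{L^{54}(\mu_L)}\|F\|_{L^{54}(\mu_L)}$. As $Q_0\subset B_{6R}$, Lemma~\ref{lem:nelson} completes the proof.
\end{proof}

\subsection{The Gibbs measure on the plane}\label{sub:measure}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,\textup{(i)}]
Let $(\phi,\zeta)$ have law $\rhoo_L$ with $L\ge2$. It suffices to consider $-1<s<0$. For $\psi\in C_c^\infty(B_1)$ with $|\psi|\le1$, we claim that
\begin{equation}\label{unit}
\E\|\psi\phi\|_{W^{s,p}}+\E\|\psi\zeta\|_{W^{s-1,p}}\les1 .
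\end{equation}
The first term is bounded by Proposition~\ref{prop:key} and Lemma~\ref{lem:wick}\,(ii), with $\ell=1$, $N=0$, and $M\to\infty$. For the second, $\jb\nabla^{s-1}(\psi\zeta)(x)$ is a centered Gaussian with standard deviation at most $\|J_{1-s}(x-\cdot)\|_{L^2(B_1)}$, and \eqref{bessel} applies.

Each $\chi_m$ is a sum of $O(4^m)$ translates of such functions $\psi$. By translation invariance and \eqref{unit}, for every $\mu>0$,
\begin{equation}\label{moment}
\E\|(\phi,\zeta)\|_{\vec W^{s,p}_\mu}\les\sum_{m\ge0}4^me^{-\mu\jb{2^m}^\delta/p}\les1 .
\end{equation}
For $s<s'<0$ and $0<\mu'<\mu$, bounded subsets of $\vec W^{s',p}_{\mu'}$ are precompact in $\vec W^{s,p}_\mu$. Indeed, Rellich's theorem handles each term of the series defining the norm, and the tail $m>m_0$ gains the factor $e^{-(\mu-\mu')\jb{2^{m_0}}^\delta}$. Thus \eqref{moment} shows that $\{\rhoo_L\}_{L\ge2}$ is tight on every $\vec W^{s,p}_\mu$.

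By Prokhorov's theorem, we can choose $\{L_j\}$ such that $\rho_{L_j}$ converges weakly on $W^{-1,2}_1$ to some $\rho_\infty$. The measures $\mu_{0,L}$ and $\mu_{0,\infty}$ have the same restriction to $B_{L/2}$. So the characteristic functional of $\rhoo_{L_j}$ converges to that of $\rho_\infty\otimes\mu_{0,\infty}$ at every pair of test functions. Characteristic functionals determine Borel probability measures on each of the separable Banach spaces $\vec W^{s,p}_\mu$. Together with tightness, this proves weak convergence in all of them along the same sequence.
\end{proof}

\section{Global well-posedness and invariance}

We now prove Theorem~\ref{thm:main}\,(ii). Fix $0<\eps\le\frac1{4k}$, small enough for Theorem~\ref{thm:torus}. We use the separable Fr\'echet spaces
\[
\V=\{v:\vec v\in C(\R_+;\vec H^{1-\eps}_\loc)\},\qquad\Y=L^1_\loc(\R_+;W^{-\eps,4}_\loc)^k,
\]
with the seminorms, for $R\ge1$,
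\[
\|v\|_{\V_R}=\sup_{0\le t\le R}\|\vec v(t)\|_{\vec H^{1-\eps}(B_R)},\qquad
\|\Xi\|_{\Y_R}=\sum_{\ell=1}^k\int_0^R\|\Xi_\ell(t)\|_{W^{-\eps,4}(B_R)}\,dt .
\]
By Lemma~\ref{lem:prod} and \eqref{lin2}, the maps
\begin{equation}\label{cont}
\NN:\Y\times\V\to L^1_\loc(\R_+;H^{-\eps}_\loc)\quad\text{and}\quad\I:L^1_\loc(\R_+;H_\loc^{-\eps})\to\V
\end{equation}
are continuous.

\subsection{Stability}

The following deterministic lemma holds for every $0<\eps\le\frac1{4k}$.

\begin{lemma}\label{lem:stab}
Suppose that $(\Xi,v)$ and $(\Xi',v')$ in $\Y\times\V$ both satisfy \eqref{veq}, and that $\|v\|_{\V_{2R}}$, $\|v'\|_{\V_{2R}}$, and $\|\Xi\|_{\Y_{2R}}$ are at most $K$. Then
\[
\|v-v'\|_{\V_R}\le C(R,K)\|\Xi-\Xi'\|_{\Y_{2R}} .
\]
In particular, for each $\Xi\in\Y$, equation \eqref{veq} has at most one solution in $\V$.
\end{lemma}

\begin{proof}
For $0\le t\le R$, let $d(t)=\|\vec v(t)-\vec v\,'(t)\|_{\vec H^{1-\eps}(B_{2R-t})}$. By \eqref{lin2} and Lemma~\ref{lem:prod},
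\[
d(t)\le C(R,K)\bigg(\|\Xi-\Xi'\|_{\Y_{2R}}+\int_0^t\Big(1+\sum_{\ell=1}^k\|\Xi_\ell(t')\|_{W^{-\eps,4}(B_{2R})}\Big)d(t')\,dt'\bigg).
\]
Gronwall's inequality gives the claim.
\end{proof}

\subsection{Convergence of the enhanced data sets}

We first couple the periodic problems. The sequence $\{\rho_{L_j}\}$ is tight on each $W^{-1/n,2}_1$. It is therefore tight on the separable Fr\'echet space $\bigcap_{n\in\N}W_1^{-1/n,2}$, and converges weakly to $\rho_\infty$ there. Skorokhod's representation theorem provides $u_{0,j}$ and $u_0$, with laws $\rho_{L_j}$ and $\rho_\infty$, such that almost surely
\begin{equation}\label{data}
u_{0,j}\to u_0\quad\text{in }H^s_\loc\text{ for all }s<0 .
\end{equation}
Take a spatial white noise $u_1$ and a space-time white noise $\xi$ on the plane, independent of each other and of these variables. Let $u_{1,j}$ and $\xi_j$ be the $L_j$-periodic extensions of their restrictions to the square $[-L_j/2,L_j/2)^2$. These are white noises on $\T^2_{L_j}$.

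Let $u_j=\Phi_j+v_j$ be the solution given by Theorem~\ref{thm:torus} for $(u_{0,j},u_{1,j},\xi_j)$, and let $\Xi^{(j)}$ be its enhanced data set. Let $\Phi$ be given by \eqref{Phi} for $(u_0,u_1,\xi)$. By finite speed of propagation, if $L_j>4R$, then
\[
\Phi_j(t)-\Phi(t)=\cS(t)(u_{0,j}-u_0)\quad\text{on }B_R\times[0,R].
\]
In view of \eqref{lin1} and \eqref{data}, almost surely,
\begin{equation}\label{Phiconv}
\vec\Phi\in C(\R_+;\vec H^{-\eps}_\loc)\quad\text{and}\quad\vec\Phi_j\to\vec\Phi\ \text{ in }C(\R_+;\vec H^{-\eps}_\loc).
\end{equation}

Define the regularized data sets
\[
\Xi^{(j),N}=\big(\Wk^\ell_{N,L_j}(\Phi_j)\big)_{\ell=1}^k,\qquad\Xi^N=\big(\Wk^\ell_{N,\infty}(\Phi)\big)_{\ell=1}^k .
\]

\begin{proposition}\label{prop:data}
As $N\to\infty$, $\Xi^N$ converges in probability in $\Y$ to a limit $\Xi=(\Phi,\wick{\Phi^2},\dots,\wick{\Phi^k})$. Moreover, $\Xi^{(j)}\to\Xi$ in probability in $\Y$ as $j\to\infty$, and $\E\|\Xi^{(j)}\|_{\Y_R}\le C_R$ for $L_j\ge6R$.
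\end{proposition}

\begin{proof}
Let $L_j\ge6R$, $0\le t\le R$, and $0\le N\le M$. Consider
\[
F=\big\|\Wk^\ell_{M,L_j}(\Phi_j(t))-\Wk^\ell_{N,L_j}(\Phi_j(t))\big\|_{W^{-\eps,4}(B_R)} .
\]
With $(u_{1,j},\xi_j)$ held fixed, $F$ depends only on the restriction of $u_{0,j}$ to $B_{3R}$. We apply Proposition~\ref{prop:key} in this variable, and then Jensen's inequality in $(u_{1,j},\xi_j)$. This gives
\[
\E[F]\le C_{3R}\,\widetilde\E[F^{54}]^{1/54},
\]
where under $\widetilde\E$ the law of $u_{0,j}$ is replaced by $\mu_{L_j}$. Under $\widetilde\E$, the field $\Phi_j(t)$ has law $\mu_{L_j}$ by \eqref{stat}. So Lemma~\ref{lem:wick}\,(ii) gives $\E[F]\les\jb N^{-\theta}$. Integrating in $t$, we obtain
\begin{equation}\label{unif}
\E\|\Xi^{(j),M}-\Xi^{(j),N}\|_{\Y_R}\les\jb N^{-\theta},\qquad
\E\|\Xi^{(j)}-\Xi^{(j),N}\|_{\Y_R}\les\jb N^{-\theta}.
\end{equation}
The second bound follows from the first by Remark~\ref{rem:cutoff} and Fatou's lemma. Its case $N=0$ is the last assertion of the proposition.

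Fix $N\ge1$. By \eqref{Phiconv}, $\eta_N*\Phi_j\to\eta_N*\Phi$ locally uniformly, and by \eqref{sigma}, $\sigma_{N,L_j}\to\sigma_{N,\infty}$. Hence $\Xi^{(j),N}\to\Xi^N$ in $\Y$ almost surely. Fatou's lemma and \eqref{unif} give $\E\|\Xi^M-\Xi^N\|_{\Y_R}\les\jb N^{-\theta}$, so the limit $\Xi$ exists. Finally,
\[
\limsup_{j\to\infty}\E\big[\min(1,\|\Xi^{(j)}-\Xi\|_{\Y_R})\big]\les\jb N^{-\theta}
\]
for every $N$, by the triangle inequality through $\Xi^{(j),N}$ and $\Xi^N$. Let $N\to\infty$.
\end{proof}

\subsection{An a priori bound}

\begin{proposition}\label{prop:apriori}
If $L_j\ge6R$, then $\E\|v_j\|_{\V_R}\le C_R$.
\end{proposition}

\begin{proof}
By \eqref{herm},
\[
\Wk^k_{N,L_j}(u_j)=\NN\big(\Xi^{(j),N},\eta_N*v_j\big).
\]
As $N\to\infty$, we have $\Xi^{(j),N}\to\Xi^{(j)}$ in probability in $\Y$, and $\eta_N*v_j\to v_j$ in $\V$. By \eqref{cont}, the right-hand side converges in probability to $\NN(\Xi^{(j)},v_j)$ in $L^1([0,R];H^{-\eps}(B_{2R}))$. Now use \eqref{veq}, \eqref{lin2}, Fatou's lemma, and $\Law(u_j(t))=\rho_{L_j}$:
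\begin{align*}
\E\|v_j\|_{\V_R}&\les\E\int_0^R\|\NN(\Xi^{(j)},v_j)(t)\|_{H^{-\eps}(B_{2R})}\,dt\\
&\le R\,\sup_N\E_{\rho_{L_j}}\|\Wk^k_{N,L_j}(\phi)\|_{H^{-\eps}(B_{2R})} .
\end{align*}
The last norm is $\F_{B_{3R}}$-measurable. Its expectation is bounded uniformly in $N$ and $j$ by Proposition~\ref{prop:key} and Lemma~\ref{lem:wick}\,(ii).
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,\textup{(ii)}]
Let $L_j,L_{j'}\ge12R$ and $K\ge1$. By Propositions~\ref{prop:data} and~\ref{prop:apriori} and Markov's inequality, $\|v_j\|_{\V_{2R}}$, $\|v_{j'}\|_{\V_{2R}}$, and $\|\Xi^{(j)}\|_{\Y_{2R}}$ are all at most $K$ outside an event of probability $C_R/K$. By Lemma~\ref{lem:stab}, for every $\gamma>0$,
\[
\mathbb P\big(\|v_j-v_{j'}\|_{\V_R}>\gamma\big)\le\frac{C_R}K+\mathbb P\big(C(R,K)\|\Xi^{(j)}-\Xi^{(j')}\|_{\Y_{2R}}>\gamma\big).
\]
Let $j,j'\to\infty$, using Proposition~\ref{prop:data}, and then $K\to\infty$. We see that $\{v_j\}$ is Cauchy in probability in $\V$. Its limit $v$ satisfies \eqref{veq} almost surely by \eqref{cont}, and it is the only solution in $\V$ by Lemma~\ref{lem:stab}. Thus $u=\Phi+v$ is a global solution of \eqref{SNLW}.

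By \eqref{Phiconv}, $\vec u_j\to\vec u$ in probability in $C(\R_+;\vec H^{-\eps}_\loc)$. The limits $\Xi$ and $v$ do not depend on $\eps$, which may be taken arbitrarily small. So regularity and convergence hold for every $\eps>0$, and Lemma~\ref{lem:stab} gives uniqueness for every $0<\eps\le\frac1{4k}$. The almost sure convergence of the initial data follows from \eqref{data} and the fact that $u_{1,j}=u_1$ on $B_{L_j/2}$.

For each $t\ge0$, $\vec u_j(t)$ has law $\rhoo_{L_j}$ and converges in probability to $\vec u(t)$. Comparing characteristic functionals with part~(i), we get $\Law(\vec u(t))=\rhoo_\infty$.

It remains to note that the solution does not depend on our choice of probability space. The pairs $(\Xi,v)$ satisfying \eqref{veq} form a closed subset of the Polish space $\Y\times\V$, on which the projection to $\Y$ is injective. By the Lusin--Souslin theorem \cite[Theorem~15.1]{Ke}, the set of $\Xi$ admitting a solution is Borel, and $\Xi\mapsto v$ is Borel on it. By Proposition~\ref{prop:data}, $\Xi$ is a measurable function of $\Phi$. Hence $u$ is a measurable function of the data and the forcing. Existence, uniqueness, and invariance therefore hold for any data of law $\rhoo_\infty$ and any independent white noise $\xi$.
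\end{proof}

\end{document}
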